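\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\tf}{\tilde{\mathbf{f}}}
\newcommand{\UA}{{}_{\A}\bU}
\newcommand{\LA}{{}_{\A}L}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Res}{\mathbf{Res}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Tensor products from Lusztig sheaves]{Tensor products from Lusztig sheaves: a short proof}
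\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Lan showed that a localization of Lusztig's sheaves on an $N$-framed quiver categorifies a tensor product of $N$ integrable highest weight modules, together with its canonical basis. We give a shorter proof, which does not assume the case $N=1$. The raising functors descend to the localization by a Gysin triangle and the boundedness of the perverse $t$-structure. The Grothendieck group is then identified by removing the first framing and comparing two contravariant forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{}
Let $(I,(-,-))$ be a symmetric Cartan datum with Cartan matrix $(a_{ij})$, let $\bU$ be its quantized enveloping algebra, and put $\A=\mathbb{Z}[v,v^{-1}]$. Choose a quiver $Q$ without loops that has vertex set $I$ and $-a_{ij}$ edges between $i\neq j$. Lusztig \cite{L91} obtained $\bU^-$ and its canonical basis from perverse sheaves on the representation spaces of $Q$.

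Zheng \cite{Z} passed from $\bU^-$ to integrable modules and their tensor products by framing the quiver and localizing. Li \cite{Li} used singular supports to compare the resulting basis, up to sign, with the canonical basis of the tensor product, which is defined in \cite{L92,BW}. Webster \cite{W} gave a diagrammatic categorification. Fang, Lan and Xiao \cite{FLX} rebuilt the irreducible case inside Lusztig's theory.

Fang and Lan \cite{FL} then attached to dominant weights $\Lambda^\bullet=(\Lambda_1,\dots,\Lambda_N)$ a localized category $\cL(\Lambda^\bullet)$ of Lusztig sheaves on a quiver with $N$ framings. Write $\cK_0(\Lambda^\bullet)$ for its Grothendieck group. They proved the following.

\begin{theorem}[Fang--Lan]\label{main}
\begin{enumerate}
\item The functors $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$ are well defined on $\cL(\Lambda^\bullet)$, and the defining relations of $\bU$ hold as isomorphisms of functors.
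\item The $\UA$-module $\cK_0(\Lambda^\bullet)$ is isomorphic to $\LA(\Lambda_N)\otimes\cdots\otimes\LA(\Lambda_1)$. The restriction functors, conjugated by Verdier duality, induce isomorphisms of $\UA$-modules
\begin{align*}
\Delta_N&:\cK_0(\Lambda^\bullet)\to\cK_0(\Lambda_N)\otimes\cK_0(\Lambda_1,\dots,\Lambda_{N-1}),\\
\Delta'_N&:\cK_0(\Lambda^\bullet)\to\cK_0(\Lambda_1,\dots,\Lambda_{N-1})\otimes\cK_0(\Lambda_N).
\end{align*}
\item Verdier duality corresponds to the involution $\Psi$ of the tensor product, and the nonzero simple perverse sheaves correspond to its canonical basis. The coefficients of this basis in the tensor product of the canonical bases lie in $\mathbb{N}[v^{-1}]$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorems 3.17 and 4.18]{FL}, and part (3) is proved for $N=2$ in \cite[Section 5]{FL}. Later, Fang--Lan \cite{FL2} and Fang--He \cite{FH} gave algebraic versions, in which the tensor product and its canonical basis are found inside a module over a larger quantum group. These versions do not treat the functors.

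\subsection{}
We prove all three parts for every $N$, without using any result of \cite{FL} or \cite{FLX}. The proof is shorter for two reasons.

The first concerns the difficult point of part (1), namely that $E_i$ preserves the subcategory $\cN$ by which one localizes. For this, \cite{FL} refers to \cite{FLX}, where auxiliary functors are introduced and Lusztig's key lemma is extended to non-semisimple complexes. We instead cut one vector space into a subspace and its complement. This shows that the cone of a morphism $E_iA[-2]\to E_iA$ is built from two restrictions of $A$. If $A\in\cN$, then $E_iA$ is therefore $2$-periodic modulo $\cN$. As it is bounded, it lies in $\cN$ (Proposition \ref{key}). The triangle we use is a relative of the exact sequences in \cite[Theorem 4.7]{KK} and \cite[Theorem 1.2]{FLX}. What we add is that it holds for arbitrary complexes, before $E_i$ is known to descend, and that it forces the descent.

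The second is that we remove the first framing rather than the last. Adding the first framing is a direct image under a closed embedding. It commutes with $E_i$, is fully faithful, and corresponds to tensoring with a highest weight vector. A contravariant form is determined on the image of this functor, so restriction is an isometry. This one fact gives both injectivity and the canonical basis. We need neither the case $N=1$ as an input, nor the surjectivity of the induction map, nor a module over a larger quantum group.

The other ingredients are known. The Grassmannian correspondences and their adjunction come from \cite{Z,FLX}, and pairings by $\Hom$ spaces are used in \cite{Z,W,FL}. The spanning argument in Proposition \ref{gen}, the use of positivity to fix a sign, and the derivation of the Yang--Baxter equation follow \cite{FL}. The surjectivity argument in Proposition \ref{onto} is that of \cite[Lemma 2.2]{BW}.

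\section{Lusztig sheaves on $N$-framed quivers}

We follow the conventions of \cite{L93}. Thus $E_i,F_i,K_i$ act on a tensor product by
\[
E_i\otimes1+K_i\otimes E_i,\qquad F_i\otimes K_i^{-1}+1\otimes F_i,\qquad K_i\otimes K_i .
\]
Quantum integers are written $[n]_v$. In Grothendieck groups $v$ is the shift $[1]$, and Tate twists are ignored. For $f=\sum c_sv^s\in\mathbb{N}[v,v^{-1}]$ we put $f\cdot A=\bigoplus A[s]^{\oplus c_s}$.

\subsection{Moduli stacks}
The quiver $Q^{(N)}$ is $Q$ together with a vertex $i^k$ and an arrow $i\to i^k$ for each $i\in I$ and $1\le k\le N$. Fix graded spaces $\bW^k=\bigoplus_i\bW_{i^k}$ over $\mathbf{k}=\overline{\mathbb{F}}_q$ with $\dim\bW_{i^k}=\langle\Lambda_k,\alpha_i^\vee\rangle$. For $J\subseteq\{1,\dots,N\}$ put $\bW^J=\bigoplus_{k\in J}\bW^k$. We write $kJ$ for $\{k\}\cup J$, and we use this notation only when $k$ is smaller than every element of $J$.

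Let $\bV$ be an $I$-graded space of dimension $\nu$, and let $\bE_{\nu,J}$ be the space of representations of $Q^{(N)}$ on $\bV\oplus\bW^J$. Put $G_\bV=\prod_iGL(\bV_i)$ and
\[
X_{\nu,J}=[\bE_{\nu,J}/G_\bV],\qquad \cD_{\nu,J}=D^b_{G_\bV}(\bE_{\nu,J},\Ql).
\]
We call $\nu$ the degree, and we omit $\nu$ or $J$ when no confusion can arise. Perversity and Verdier duality $\bD$ are normalized on the stack, which differs from \cite{FL} by the shift $[-\dim G_\bV]$.

A \emph{correspondence} is a diagram $X\xleftarrow{a}Z\xrightarrow{b}X'$ of smooth quotient stacks with $a$ smooth and $b$ projective. Its functor is $b_!a^*[\dim Z-\dim X]$, and it commutes with $\bD$. By base change, a composite of such functors is the functor of the fibre product, shifts included.

\subsection{Induction and restriction}
Lusztig's induction $A\star B$ is the functor of the stack of pairs $M'\subseteq M$ of representations, with $A$ placed on $M/M'$ and $B$ on $M'$. It is associative. For the restriction $\Res$, fix a graded subspace of $\bV\oplus\bW^J$. One restricts a complex to the representations that preserve this subspace, takes the direct image with compact supports under the map to (quotient, subrepresentation), and applies Lusztig's shift. For us each $\bW^k$ lies entirely in the quotient or entirely in the subspace.

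Let $L_{i^{(n)}}$ and $L_{\bd^k}$ be the constant perverse sheaves on $X_{ni,\emptyset}$ and $X_{0,\{k\}}$. Define
\[
F_i^{(n)}=L_{i^{(n)}}\star-,\qquad H_k=L_{\bd^k}\star-:\cD_{\nu,J}\to\cD_{\nu,kJ}.
\]
Then $H_k=(\iota_k)_*$, where $\iota_k$ is the closed embedding that sets the maps to $\bW^k$ equal to zero. Up to shift, $\iota_k^*$ is the restriction with quotient $\bW^k$.

A \emph{$J$-word} is a word in the letters $i^{(n)}$ with $n\geq1$ and $\bd^k$ with $k\in J$, in which the $\bd^k$ occur once each and in increasing order. Let $L_w$ be the $\star$-product along the word $w$. It is semisimple by the decomposition theorem \cite{BBD,BL}. Let $\cP_J$ be the set of simple perverse sheaves that occur, up to shift, in $L_w$ for some $J$-word $w$. Let $\cV_J$ be the free $\A$-module on $\cP_J$.

\subsection{Results of Lusztig}
We use three standard facts, applied to $Q^{(N)}$ as an ordinary quiver. Let $\tf$ be Lusztig's algebra for this quiver, with generators $\theta_i,\theta_{i^k}$. Let $r:\tf\to\tf\otimes\tf$ be the algebra homomorphism for which the generators are primitive, where
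\[
(x_1\otimes x_2)(y_1\otimes y_2)=v^{(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2 .
\]

\smallskip
\textbf{(L1)} \cite[Chapters 13 and 14]{L93}. The elements of $\cP_J$ are self-dual and belong to the canonical basis of $\tf$. Here $L_{i^{(n)}}=\theta_i^{(n)}$ and $L_{\bd^k}=\prod_i\theta_{i^k}^{(\dim\bW_{i^k})}$. The functor $\star$ induces the product, and $\bD\,\Res\,\bD$ induces $r$. Both have structure constants in $\mathbb{N}[v,v^{-1}]$.

\smallskip
\textbf{(L2)} \cite[Lemma 6.4]{L91}, \cite[Theorem 14.3.2]{L93}. For a canonical basis element $b$, let $t_i(b)$ be the largest $t$ with $b\in\theta_i^t\tf$. The elements with $t_i(b)\geq t$ span $\theta_i^t\tf$. If $t=t_i(b)$, there is a canonical basis element $b'$ such that $\theta_i^{(t)}\otimes b'$ occurs in $r(b)$, and $\theta_i^{(t)}b'-b$ is an $\A$-combination of basis elements $b''$ with $t_i(b'')>t$.

\smallskip
\textbf{(L3)} \cite[Section 5]{L91}, \cite[Chapter 10]{L93}. Fourier--Deligne transforms give $t$-exact equivalences between the categories $\cD$ for different orientations of $Q$. They commute with $\star$ and $\Res$. They commute with $\bD$ up to a change of sign on the reversed arrows.

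\smallskip
The commutation with $\star$ and $\Res$ holds for all complexes, not just semisimple ones. Indeed, write each arrow as a $2\times2$ block matrix. Reversing the arrow exchanges the two off-diagonal blocks. On these blocks the transform exchanges restriction to $0$ with integration, and extension by zero with inverse image \cite[Section 1.2.2]{La}. We use (L3) to identify the categories for different orientations.

Let $J=J'\sqcup J''$ and let $w$ be a $J$-word. The component of $r(L_w)$ with $\bW^{J''}$ in the first factor and $\bW^{J'}$ in the second is a combination of terms $L_{w''}\otimes L_{w'}$, where $w''$ is a $J''$-word and $w'$ is a $J'$-word. Positivity rules out cancellation, so this component of $r$ is a map
\begin{equation}\label{rV}
\cV_J\to\cV_{J''}\otimes\cV_{J'}.
\end{equation}

\section{The localization and its functors}

\subsection{The localization}
For each $i\in I$ fix an orientation in which $i$ is a source. In this orientation let $\tilde\bV_i$ be the direct sum of the targets of the arrows leaving $i$, framing arrows included, and put $\tilde\nu_i=\dim\tilde\bV_i$. Let $X^i\subseteq X$ be the open substack on which $\bV_i\to\tilde\bV_i$ is injective. It consists of the representations $M$ with $\Hom(S_i,M)=0$, where $S_i$ is the simple representation at $i$.

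Let $\cN_i\subseteq\cD$ consist of the complexes that vanish on $X^i$, so that $\cD/\cN_i=D^b(X^i)$. Let $\cN$ be the thick subcategory generated by all the $\cN_i$. Each $\cN_i$ is stable under $\bD$, perverse cohomology and perverse subquotients. Hence $\cN$ is stable under $\bD$, and
\begin{equation}\label{N}
A\in\cN\iff\text{every composition factor of every }{}^pH^m(A)\text{ lies in some }\cN_i .
\end{equation}

\begin{lemma}\label{supp}
If $B\in\cN_i$, then $A\star B\in\cN_i$ for every $A$, and $\Res\,B$ vanishes on $X^i\times X^i$. In particular $F_j^{(n)}$, $H_k$ and $\iota_k^*$ preserve $\cN_i$, and $L_w\in\cN_i$ if $w$ ends in $i^{(n)}$.
\end{lemma}

\begin{proof}
By (L3) we may take $i$ to be a source. The condition $\Hom(S_i,M)=0$ passes to subrepresentations, which gives the claim for $\star$. It passes to extensions, which gives the claim for $\Res$. Finally, $L_{i^{(n)}}\in\cN_i$.
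\end{proof}

\begin{lemma}\label{schur}
Let $L,L'$ be simple perverse sheaves not in $\cN$. In $\cD/\cN$ we have $\Hom(L,L'[n])=0$ for $n<0$, and $\dim\Hom(L,L')=\delta_{L,L'}$.
\end{lemma}

\begin{proof}
Write a morphism as $fs^{-1}$, where $f:B\to L'[n]$ and $s:B\to L$, and the cone of $s$ lies in $\cN$. By \eqref{N} we may replace $B$ by ${}^p\tau_{\leq0}B$. Then $f=0$ if $n<0$. If $n=0$, both $f$ and $s$ factor through ${}^pH^0(B)$. The only composition factor of this perverse sheaf outside $\cN$ is $L$, with multiplicity one. So $f=0$ if $L'\not\cong L$, and $f$ is a multiple of $s$ if $L'=L$. The identity of $L$ is nonzero because $L\notin\cN$.
\end{proof}

Let $\cL_J$ be the full subcategory of $\coprod_\nu\cD_{\nu,J}/\cN$ whose objects are isomorphic to finite sums of shifts of elements of $\cP_J$. Let $\cK_J$ be its split Grothendieck group. By Lemma \ref{schur} and the Krull--Schmidt theorem, $\cL_J$ is closed under direct summands. Moreover $\cK_J$ is the quotient of $\cV_J$ by the span of $\cP_J\cap\cN$, and it has basis $\cP_J\setminus\cN$.

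By Lemma \ref{supp}, a nonempty word contributes only if it ends in a framing letter. So $\cK_\emptyset=\A$, and for $J=\{1,\dots,N\}$ we recover $\cL(\Lambda^\bullet)$ and $\cK_0(\Lambda^\bullet)$ as defined in \cite{FL}.

\subsection{Functors at one vertex}
Let $i$ be a source, and let $\dot X$ be the stack of representations with the vertex $i$ deleted. Taking the image of $\bV_i$ identifies $X^i_\nu$ with the bundle of Grassmannians $\Gr(\nu_i,\tilde\bV_i)$ over $\dot X$. On these open substacks $F_i^{(n)}$ is the functor of the correspondence
\[
X^i_\nu\xleftarrow{\ q_2\ }Y\xrightarrow{\ q_1\ }X^i_{\nu+ni},
\]
where $Y$ is the bundle of two-step flags. Both maps are smooth and projective. Define $E_i^{(n)}$ on $\cD/\cN_i$ as the functor of the transposed correspondence, and define $K_i$ in degree $\nu$ as the shift $[\tilde\nu_i-2\nu_i]$. These are the functors of \cite{FL}. Since $q_1^!=q_1^*[2\dim q_1]$,
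\begin{equation}\label{adj}
E_i^{(n)}[\dim X_\nu-\dim X_{\nu+ni}]\ \text{ is right adjoint to }F_i^{(n)} .
\end{equation}
For $n=1$ this adjoint is $K_i^{-1}E_i[1]$.

Two semisimple complexes with the same class in $\tf$ are isomorphic. So by associativity, the identity $\theta_i^{(n-1)}\theta_i=\theta_i\theta_i^{(n-1)}=[n]_v\theta_i^{(n)}$ lifts to the functors $F_i^{(n)}$. Taking adjoints, we get
\begin{equation}\label{div}
F_i^{(n-1)}F_i\cong[n]_v\cdot F_i^{(n)},\qquad E_i^{(n-1)}E_i\cong[n]_v\cdot E_i^{(n)}.
\end{equation}

\begin{lemma}\label{comm}
On $\cD/\cN_i$ we have $E_i^{(n)}F_j\cong F_jE_i^{(n)}$ for $j\neq i$, and $E_i^{(n)}H_k\cong H_kE_i^{(n)}$. In degree $\nu$, with $m=\tilde\nu_i-2\nu_i+n-1$, we have
\begin{align*}
E_i^{(n)}F_i&\cong F_iE_i^{(n)}\oplus[m]_v\cdot E_i^{(n-1)}&&\text{if }m\geq0,\\
F_iE_i^{(n)}&\cong E_i^{(n)}F_i\oplus[-m]_v\cdot E_i^{(n-1)}&&\text{if }m\leq0.
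\end{align*}
\end{lemma}

\begin{proof}
All representations in this proof lie in $X^i$. Write $M'$ for the source of a correspondence and $M''$ for its target. The functor $E_i^{(n)}F_j$ comes from the stack of diagrams $M'\subseteq M\supseteq M''$ with $M/M'\cong S_j$ and $M/M''\cong S_i^n$. The functor $F_jE_i^{(n)}$ comes from the stack of diagrams $M'\supseteq M_0\subseteq M''$ with $M'/M_0\cong S_i^n$ and $M''/M_0\cong S_j$. For $j\neq i$, intersection and pushout are inverse isomorphisms between these stacks. Replacing $S_j$ by $\bW^k$ gives the claim for $H_k$.

Now let $j=i$, and put $p=\tilde\nu_i-\nu_i$ and $q=\nu_i-n+1$. We may assume $p,q\geq0$, since otherwise the source or target category is zero. The composites $E_i^{(n)}F_i$ and $F_iE_i^{(n)}$ come from the bundles over $\dot X$ with smooth fibres
\[
Z^+=\{U\subseteq U^+\supseteq U'\},\qquad Z^-=\{U\supseteq U^-\subseteq U'\}.
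\]
Here $U,U',U^+,U^-$ are subspaces of $\tilde\bV_i$ of dimensions $\nu_i,q,\nu_i+1,q-1$. The functor $E_i^{(n-1)}$ comes from the closed orbit $O=\{U\supseteq U'\}$. The kernels $C^+,C^-,C^0$ of the three functors are the direct images, on the variety of pairs $(U,U')$, of the shifted constant sheaves of $Z^+,Z^-,O$. It is enough to compare them $GL(\tilde\bV_i)$-equivariantly.

Away from $O$, both $Z^+$ and $Z^-$ map isomorphically onto the locus $\dim U\cap U'=q-1$. Over $O$ their fibres are $\mathbb{P}^{p-1}$ and $\mathbb{P}^{q-1}$. When nonempty, both have dimension $\dim O+p+q-1$. The stabilizers on $O$ are connected, so the decomposition theorem gives $C^\pm\cong C\oplus f^\pm\cdot C^0$, with the same $C$ and with $f^\pm\in\mathbb{N}[v,v^{-1}]$. Comparing stalks on $O$, we find
\[
f^+-f^-=v^{p+q-1}\Big(\sum_{0\leq s<p}v^{-2s}-\sum_{0\leq s<q}v^{-2s}\Big)=[p-q]_v=[m]_v.\qedhere
\]
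\end{proof}

\subsection{Functors on the global localization}

\begin{proposition}\label{key}
The functor $E_i^{(n)}$ preserves $\cN$.
\end{proposition}

\begin{proof}
By \eqref{div} we may take $n=1$. It is enough to treat $A\in\cN_j$ of degree $\nu+i$, with $j\neq i$. Let $i$ be a source, let $\bV$ have dimension $\nu$, and add one basis vector $e$ to $\bV_i$. Then
\[
\bE_{\nu+i}=\bE_\nu\times\tilde\bV_i,
\]
where the point $(y,u)$ sends $e$ to $u$. Let $\pi$ be the projection to $\bE_\nu$ and let $s$ be the zero section. We work $G_\bV$-equivariantly. Up to shift, $\pi_!A$ is the restriction of $A$ with quotient $S_i$, and $s^*A$ is the restriction with subrepresentation $S_i$. Since $S_i$ lies in $X^j$, Lemma \ref{supp} shows that $\pi_!A$ and $s^*A$ lie in $\cN_j$.

We compute $\pi_!A$ over $X^i_\nu$. There the map $y_i:\bV_i\to\tilde\bV_i$ is injective. Let $U$ be its image, and cut the fibre of $\pi$ into two parts.

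\emph{The closed part $u\in U$.} Here $u=y_i(z)$ for a unique $z\in\bV_i$, and the change of basis $e\mapsto e-z$ takes $(y,u)$ to $(y,0)$. By equivariance, $A$ agrees with $\pi^*s^*A$ on this part. As this part is a vector bundle of rank $\nu_i$, it contributes $s^*A[-2\nu_i]$.

\emph{The open part $u\notin U$.} Here $(y,u)$ lies in $X^i_{\nu+i}$. The map $u\mapsto U+\mathbf{k}u$ goes to $Y=\mathbb{P}(\tilde\bV_i/U)$. It is an affine bundle followed by a $\mathbb{G}_m$-torsor $g$, and $A$ is the inverse image of $q_1^*A$ under it. Apply $(q_2)_!$ to the Gysin triangle
\[
g_!g^*q_1^*A\to q_1^*A[-2]\to q_1^*A\xrightarrow{+1}.
\]
We see that this part contributes, up to shift, the cone of a morphism $c:E_iA[-2]\to E_iA$.

Thus over $X^i_\nu$ there is, for some integer $d$, a distinguished triangle
\[
\mathrm{Cone}(c)[d]\to\pi_!A\to s^*A[-2\nu_i]\xrightarrow{+1}.
\]
Extend $E_iA$ by zero to $X_\nu$. The triangle shows that $\mathrm{Cone}(c)\in\cN$. By \eqref{N}, for every $m$ the perverse sheaves ${}^pH^{m-2}(E_iA)$ and ${}^pH^m(E_iA)$ have the same composition factors outside $\cN$. Since $E_iA$ is bounded, there are no such factors, and $E_iA\in\cN$.
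\end{proof}

The next theorem is the precise form of Theorem \ref{main}(1).

\begin{theorem}\label{rel}
The functors $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$ act on $\cL_J$. They satisfy \eqref{div}, the relations of Lemma \ref{comm}, and
\[
K_iK_j=K_jK_i,\qquad E_iK_j=K_jE_i[-a_{ji}],\qquad F_iK_j=K_jF_i[a_{ij}].
\]
For $i\neq j$ they satisfy
\[
\bigoplus_{m\text{ odd}}F_i^{(m)}F_jF_i^{(1-a_{ij}-m)}\cong\bigoplus_{m\text{ even}}F_i^{(m)}F_jF_i^{(1-a_{ij}-m)},
\]
where $0\leq m\leq1-a_{ij}$, and the same relation with $E$ in place of $F$. In particular $\cK_J$ is a $\UA$-module.
\end{theorem}

\begin{proof}
By Lemma \ref{supp} and Proposition \ref{key}, all the functors descend to $\cD/\cN$. The unit and counit of \eqref{adj} descend with them, so the adjunction holds there too.

The functors $F_i^{(n)}$ and $K_i^{\pm1}$ clearly preserve $\cL_J$, and $H_k$ maps $\cL_J$ to $\cL_{kJ}$. For $E_i^{(n)}$, recall that $\cL_J$ is closed under summands. By \eqref{div} it suffices to show that $E_iL_w\in\cL_J$ when all exponents in $w$ are $1$. This follows by induction on the length of $w$. Indeed, $E_i$ vanishes in degree $0$, we have $E_iH_kA\cong H_kE_iA$, and $E_iF_jA$ is a summand of the direct sum of $F_jE_iA$ and some shifts of $A$.

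The relations involving $K_i$ are immediate. The Serre relation in $\tf$ is an isomorphism of semisimple complexes, and taking $\star$-products with it gives the relation for $F$. Passing to right adjoints gives the relation for $E$, because the total shift from \eqref{adj} depends only on the initial and final degrees.
\end{proof}

\section{Tensor products of highest weight modules}

\subsection{Generators}

\begin{proposition}\label{gen}
We have $\cK_{kJ}=\UA^-\cdot H_k\cK_J$.
\end{proposition}

\begin{proof}
We show by induction on the degree that each $b\in\cP_{kJ}$ lies in $\UA^-\cdot H_k\cV_J$. Let $b$ occur in $L_w$. If $w$ begins with $\bd^k$, then $b\in H_k\cP_J$, because the direct image under a closed embedding preserves simplicity.

Otherwise $w$ begins with some $i^{(n)}$, so $t=t_i(b)>0$ by (L2). For this $i$ we use a second, descending induction on $t$. Take $b'$ as in (L2). It has smaller degree, and it belongs to $\cP_{kJ}$ by \eqref{rV}. The other basis elements $b''$ in $F_i^{(t)}b'$ then also belong to $\cP_{kJ}$, and they have $t_i(b'')>t$. The claim holds for $b'$ and for each $b''$, so it holds for $b$.
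\end{proof}

\subsection{The bilinear form}
Let $\rho$ be the anti-involution of $\bU$ with $\rho(F_i)=vK_i^{-1}E_i$ and $\rho(K_i)=K_i$. A symmetric bilinear form on a module is \emph{contravariant} if $(ux,y)=(x,\rho(u)y)$ for all $u\in\bU$. Since $\rho$ commutes with the coproduct, a tensor product of contravariant forms is contravariant. For $A,B\in\cL_J$ put
\[
(A,B)=\sum_{n\in\mathbb{Z}}\dim\Hom_{\cD/\cN}(\bD A,B[n])\,v^{-n},
\]
which is zero if the degrees differ.

\begin{proposition}\label{form}
This defines an $\A$-valued contravariant form on $\cK_J$. It satisfies $(H_kx,H_ky)=(x,y)$, and
\[
(L,L')\in\delta_{L,L'}+v^{-1}\mathbb{N}[v^{-1}]\qquad(L,L'\in\cP_J\setminus\cN).
\]
In particular it is nondegenerate.
\end{proposition}

\begin{proof}
At first we allow infinite dimensions and infinite sums. The pairing is symmetric because $\bD$ is a duality on $\cD/\cN$. The adjunction \eqref{adj} gives $(F_iA,B)=(A,K_i^{-1}E_iB[1])$. By Lemma \ref{supp} the adjoint pair $(\iota_k^*,H_k)$ descends to the localizations. Since $\iota_k^*H_k\cong\mathrm{Id}$, we get $(H_kA,H_kB)=(A,B)$.

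To prove finiteness, it suffices to consider $(L_w,L_{w'})$ for words with all exponents $1$. If one word begins with a letter $i$, the adjunction lowers the degree. Otherwise both words begin with the same $\bd^k$, which can be removed, or both are empty and the value is $1$. So finiteness follows by induction on $|J|+\sum\nu_i$. The formula for $(L,L')$ follows from Lemma \ref{schur}, since $L$ is self-dual.
\end{proof}

\subsection{The restriction maps}
Let $J=J'\sqcup J''$. Suppose that a simple $L$ lies in $\cN_i$. By Lemma \ref{supp}, every simple summand $A\boxtimes B$ of $\bD\,\Res\,\bD L$ has $A\in\cN_i$ or $B\in\cN_i$. So \eqref{rV}, followed by the exchange of the two factors, induces a map
\[
\Delta_{J',J''}:\cK_J\to\cK_{J'}\otimes\cK_{J''}.
\]
The maps $\Delta_N$ and $\Delta'_N$ of \cite{FL} are the cases $J'=\{N\}$ and $J''=\{N\}$ for $J=\{1,\dots,N\}$.

Put $\langle\Lambda_k,\nu\rangle=\sum_i\nu_i\langle\Lambda_k,\alpha_i^\vee\rangle$, and let $T_k$ be multiplication by $v^{-\langle\Lambda_k,\nu\rangle}$ in degree $\nu$. On $\cK_J$ the operator $K_i$ is $x\mapsto v^{-(i,|x|)}x$, where $|x|$ is the degree in $\tf$. Since $r$ is multiplicative, we obtain
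\begin{equation}\label{mult}
\begin{aligned}
\Delta_{J',J''}F_i&=(F_i\otimes K_i^{-1}+1\otimes F_i)\,\Delta_{J',J''},\\
\Delta_{J',kJ''}H_k&=(1\otimes H_k)\,\Delta_{J',J''},\\
\Delta_{kJ',J''}H_k&=(H_k\otimes T_k)\,\Delta_{J',J''},
\end{aligned}
\end{equation}
where $k$ is smaller than every element of $J$.

\begin{proposition}\label{onto}
Each $\Delta_{J',J''}$ is a surjective homomorphism of $\UA$-modules.
\end{proposition}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Assume the claim for $\Delta_{J',J''}$, and let $\Delta$ be $\Delta_{J',kJ''}$ or $\Delta_{kJ',J''}$. It commutes with $K_i$ and $F_i$. We have
\[
E_iH_k=H_kE_i,\qquad K_iH_k=v^{\langle\Lambda_k,i\rangle}H_kK_i,\qquad T_kE_i=v^{\langle\Lambda_k,i\rangle}E_iT_k .
\]
So both $1\otimes H_k$ and $H_k\otimes T_k$ commute with $E_i\otimes1+K_i\otimes E_i$. By \eqref{mult}, $\Delta$ commutes with $E_i$ on $H_k\cK_J$. By Proposition \ref{gen} and the relation for $[E_i,F_j]$, it commutes with $E_i$ everywhere. The modules are free over $\A$, so it also commutes with the divided powers.

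For $\Delta=\Delta_{J',kJ''}$, the image contains $\cK_{J'}\otimes H_k\cK_{J''}$. For homogeneous $x$ and $y$ we have
\[
F_i^{(n)}(y\otimes x)\in y\otimes F_i^{(n)}x+\sum_{s<n}\cK_{J'}\otimes F_i^{(s)}x .
\]
Hence if the image contains $\cK_{J'}\otimes x$, it contains $\cK_{J'}\otimes F_i^{(n)}x$, by induction on $n$. Proposition \ref{gen} now gives surjectivity. The case $\Delta=\Delta_{kJ',J''}$ is the same with the factors exchanged, the leading term being a power of $v$ times $F_i^{(n)}x\otimes y$.
\end{proof}

Write $\eta_k$ for the class of $L_{\bd^k}$. The next theorem contains Theorem \ref{main}(2).

\begin{theorem}\label{iso}
We have $\cK_{\{k\}}\cong\LA(\Lambda_k)$, with highest weight vector $\eta_k$. Every $\Delta_{J',J''}$ is an isomorphism. For $J=\{k_1<\dots<k_s\}$, iterated restriction is an isometric isomorphism of $\UA$-modules
\[
\phi:\cK_J\to\LA(\Lambda_{k_s})\otimes\cdots\otimes\LA(\Lambda_{k_1}).
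\]
\end{theorem}

\begin{proof}
The vector $\eta_k$ has weight $\Lambda_k$ and is killed by the $E_i$. It generates $\cK_{\{k\}}$ over $\UA^-$, by Proposition \ref{gen}. Over $\mathbb{Q}(v)$, a proper graded submodule is orthogonal to $\eta_k$, hence to everything, and so it is zero. Thus $\cK_{\{k\}}\cong\LA(\Lambda_k)$.

Next consider $\Delta=\Delta_{J,\{k\}}:\cK_{kJ}\to\cK_J\otimes\cK_{\{k\}}$. By \eqref{mult},
\begin{equation}\label{eta}
\Delta(H_kx)=x\otimes\eta_k .
\end{equation}
Extend scalars to $\mathbb{Q}(v)$ and put $M=H_k\cK_J$. The form $\beta(x,y)=(x,y)-(\Delta x,\Delta y)$ is contravariant. It vanishes on $M\times M$, by \eqref{eta} and Proposition \ref{form}. The subspace $M$ is stable under $E_i$ and $K_i^{\pm1}$, hence under $\rho(\bU^-)$. Using $\cK_{kJ}=\bU^-M$ twice, we get
\[
\beta(\cK_{kJ},M)=\beta(M,\rho(\bU^-)M)=0,\qquad
\beta(\cK_{kJ},\cK_{kJ})=\beta(M,\rho(\bU^-)\cK_{kJ})=0 .
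\]
So $\Delta$ is an isometry. It is injective because the form is nondegenerate, and it is surjective by Proposition \ref{onto}. Iterating these maps gives $\phi$.

It follows that the source and target of any $\Delta_{J',J''}$ are free of the same finite rank in each degree. Being surjective, this map is bijective.
\end{proof}

\section{The canonical basis and the $\mathcal{R}$-matrix}

\subsection{The canonical basis}
Let $\mathbf{B}$ be the canonical basis of $\bU^-$. The canonical basis of $L(\Lambda_k)$ is the set of nonzero vectors $b\eta_k$ with $b\in\mathbf{B}$ \cite[14.4.11]{L93}. On a tensor product, the antilinear involution $\Psi$ is defined inductively by $\Psi(x\otimes y)=\Theta(\Psi x\otimes\bar y)$, for $y\in L(\Lambda_k)$. Here $\Theta$ is the quasi-$\mathcal{R}$-matrix. Its degree zero term is $1$, and its other terms lie in $\bU^-_\nu\otimes\bU^+_\nu$ with $\nu\neq0$. The involution $\Psi$ commutes with the $F_i^{(n)}$ \cite[24.1.2]{L93}.

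Call a tensor product of canonical basis elements a \emph{pure tensor}. By \cite[Theorem 2.9]{BW}, for each pure tensor $\mathbf{b}$ there is a unique $\Psi$-fixed vector that differs from $\mathbf{b}$ by a $v^{-1}\mathbb{Z}[v^{-1}]$-combination of pure tensors. These vectors form the canonical basis of the tensor product. The next theorem is Theorem \ref{main}(3).

\begin{theorem}
We have $\phi\bD=\Psi\phi$. The map $\phi$ sends $\cP_J\setminus\cN$ onto the canonical basis, and each $\phi(L)$ is an $\mathbb{N}[v^{-1}]$-combination of pure tensors.
\end{theorem}

\begin{proof}
Verdier duality commutes with $F_i^{(n)}$ and $H_k$. The map $\Psi$ commutes with $F_i^{(n)}$ and with $x\mapsto x\otimes\eta_k$. So $\phi\bD=\Psi\phi$ follows by induction from Proposition \ref{gen} and \eqref{eta}.

Let $J=\{k\}$. The functor $-\star L_{\bd^k}$ is the shifted inverse image under the vector bundle $\bE_{\nu,\{k\}}\to\bE_{\nu,\emptyset}$, so it preserves simplicity. Hence the elements of $\cP_{\{k\}}\setminus\cN$ are exactly the nonzero vectors $b\eta_k$ with $b\in\mathbf{B}$. By Proposition \ref{form}, it follows for any $J$ that pure tensors satisfy $(\mathbf{b},\mathbf{b}')\in\delta_{\mathbf{b},\mathbf{b}'}+v^{-1}\mathbb{N}[v^{-1}]$.

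Now let $L\in\cP_J\setminus\cN$ and write $\phi(L)=\sum c_{\mathbf{b}}\mathbf{b}$. By the positivity of $r$ we have $c_{\mathbf{b}}\in\mathbb{N}[v,v^{-1}]$. Let $v^d$ be the highest power of $v$ that occurs in any $c_{\mathbf{b}}$, and let $e_{\mathbf{b}}$ be its coefficient in $c_{\mathbf{b}}$. The leading term of $(\phi L,\phi L)$ is $v^{2d}\sum e_{\mathbf{b}}^2$, and that of $(L,L)$ is $1$. Since $\phi$ is an isometry, $d=0$, one $e_{\mathbf{b}}$ equals $1$, and the others vanish. Also $\phi(L)$ is $\Psi$-fixed, because $L$ is self-dual. So $\phi(L)$ is a canonical basis element. The $\phi(L)$ form a basis, so every canonical basis element occurs.
\end{proof}

\subsection{The Yang--Baxter equation}
The application to the $\mathcal{R}$-matrix in \cite{FL} also follows. For $k<l$ put
\[
R_{kl}=\Delta_{\{l\},\{k\}}\Delta_{\{k\},\{l\}}^{-1}:L(\Lambda_k)\otimes L(\Lambda_l)\to L(\Lambda_l)\otimes L(\Lambda_k).
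\]
Let $P$ exchange the two factors. Let $\Pi$ act on the part of $L(\Lambda_l)\otimes L(\Lambda_k)$ of degrees $(\nu,\nu')$ by $v^{\langle\Lambda_k,\nu\rangle+\langle\Lambda_l,\nu'\rangle-(\nu,\nu')}$. The $\mathcal{R}$-matrix $\Theta\Pi P$ is an isomorphism of $\bU$-modules \cite[Theorem 32.1.5]{L93}.

\begin{corollary}
We have $R_{kl}=\Theta\Pi P$ and $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$.
\end{corollary}

\begin{proof}
By \eqref{mult}, $R_{kl}$ sends $\eta_k\otimes T_kx$ to $x\otimes\eta_k$. So does $\Theta\Pi P$, and these vectors generate the module by Proposition \ref{gen}. This proves the first equation.

For each ordering $abc$ of $1,2,3$, iterated restriction gives an isomorphism
\[
\phi_{abc}:\cK_{\{1,2,3\}}\to\cK_{\{a\}}\otimes\cK_{\{b\}}\otimes\cK_{\{c\}}.
\]
It does not depend on the bracketing, because $r$ is coassociative. So exchanging two adjacent indices $k<l$ composes $\phi_{abc}$ with $R_{kl}$. Both sides of the second equation therefore equal $\phi_{321}\phi_{123}^{-1}$.
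\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} H.~Bao and W.~Wang, \emph{Canonical bases in tensor products revisited}, Amer. J. Math. \textbf{138} (2016), 1731--1738.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{FH} J.~Fang and X.~He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.

\bibitem{FL} J.~Fang and Y.~Lan, \emph{Lusztig sheaves and tensor products of integrable highest weight modules}, arXiv:2310.18682.

\bibitem{FL2} J.~Fang and Y.~Lan, \emph{Canonical bases of tensor products of integrable highest weight modules arising from framed constructions}, arXiv:2504.14199.

\bibitem{FLX} J.~Fang, Y.~Lan and J.~Xiao, \emph{Lusztig sheaves and integrable highest weight modules}, arXiv:2307.16131.

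\bibitem{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{Li} Y.~Li, \emph{Tensor product varieties, perverse sheaves and stability conditions}, Selecta Math. (N.S.) \textbf{20} (2014), 359--401.

\bibitem{L91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{L92} G.~Lusztig, \emph{Canonical bases in tensor products}, Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), 8177--8179.

\bibitem{L93} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Math. 110, Birkh\"auser, 1993.

\bibitem{W} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. \textbf{151} (2015), 121--166.

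\bibitem{Z} H.~Zheng, \emph{Categorification of integrable representations of quantum groups}, Acta Math. Sin. (Engl. Ser.) \textbf{30} (2014), 899--932.

\end{thebibliography}

\end{document}
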